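\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uB}{\underline{B}}
\newcommand{\uE}{\underline{E}}
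\newcommand{\uF}{\underline{F}}
\newcommand{\uK}{\underline{K}}
\newcommand{\uN}{\underline{N}}
\newcommand{\uP}{\underline{P}}
\newcommand{\uQ}{\underline{Q}}
\newcommand{\uR}{\underline{R}}
\newcommand{\ua}{\underline{\mathfrak{a}}}
\newcommand{\uLa}{\underline{\Lambda}}
\newcommand{\uH}{\underline{\widetilde{H}}}
\newcommand{\uTor}{\underline{\operatorname{Tor}}}
\newcommand{\uHH}{\underline{\operatorname{HH}}}
\newcommand{\dbox}{\boxtimes^{\mathbb{L}}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{nm}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Koszul resolutions for all finite groups]{Koszul resolutions over free incomplete Tambara functors for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

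\begin{abstract}
For every finite group $G$, we resolve the Burnside Mackey functor by free modules over the free Tambara functor on an underlying generator. The resolution has length $|G|$, which is the least possible. More generally, we prove a dichotomy for the free incomplete Tambara functor on any finite $G$-set $X$. If it is flat, then the Burnside functor has projective dimension $|X|$ over it. If it is not flat, then Mackey functor-valued Tor is nonzero in every degree $n\geq 13$. A combinatorial criterion decides which case occurs. We identify Tor in the flat case with the Bredon homology of representation spheres, describe the Hochschild homology groups in both cases, and give closed formulas for all cyclic $p$-groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Koszul complex resolves $\bZ$ over a polynomial ring in $d$ variables in exactly $d$ steps. Hilbert's syzygy theorem and the calculation of the Hochschild homology of a polynomial ring both rest on it. In equivariant algebra, the counterpart of $\bZ$ is the Burnside Mackey functor $\uA$, and the counterparts of polynomial rings are the free incomplete Tambara functors $\uA^{\cO}[x_X]$ of Blumberg and Hill \cite{BH18}. Here $\cO$ is an indexing category for a finite group $G$, which specifies the available norms, and $X$ is a finite $G$-set of generators. It is natural to ask when $\uA$ has a finite resolution over such an algebra, and how short that resolution can be.

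Mehrle, Quigley, and Stahlhauer \cite[Theorem 7.3]{MQS24a} treat $G=C_{p^a}$ with $p$ odd. Over the free Tambara functor on an underlying generator, they construct a free resolution of $\uA$ of length $1+p+\dots+p^a$, and they use it to study Tor and Hochschild homology for $C_p$ and $C_9$. (See \cite{Ric26} for recent work with this Hochschild homology.) In \cite{MQS24b}, they find two free incomplete Tambara functors for $C_p$ over which Tor is unbounded. Neither of the two is flat as a Mackey functor. Flatness was studied by Hill, Mehrle, and Quigley \cite{HMQ23}, who determine when $\uA^{\cO}[x_{G/H}]$ is flat for solvable $G$.

In this paper, we answer the question for all $G$, $\cO$, and $X$.

\subsection{Results}

Let $\uR=\uA^{\cO}[x_X]$, and make $\uA$ an $\uR$-module by sending the generators to zero. For a subgroup $L\leq G$, let $L^\infty$ be the last term of its derived series, and put
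\[
X_L=\{\xi\in X : \text{the $L$-orbit of $\xi$ is admissible for $\cO$}\}.
\]
Our results involve two conditions.
\begin{enumerate}[(F1)]
\item If $L\leq G$ fixes a point of $X$, then every admissible $L$-set has trivial action.
\item $X_L=X_{L^\infty}$ for every $L\leq G$.
\end{enumerate}
Both hold, with $X_G=X$, for the free Tambara functor $\uA^{\cO^\top}[x_{G/e}]$ on an underlying generator. For solvable $G$, condition (F2) just says that $X$ is admissible.

\begin{maintheorem}[Theorem \ref{thm:koszul}]\label{main:A}
Let $G$ be any finite group, and assume \textup{(F1)} and \textup{(F2)}. Then $\uA$ has an explicit resolution of length $|X|$ by finitely generated projective $\uR$-modules, and no projective resolution is shorter. The modules are free if $X_G=X$. In particular, $\uA$ has a free resolution of length $|G|$ over $\uA^{\cO^\top}[x_{G/e}]$.
\end{maintheorem}

For $C_{p^a}$, this lowers the length from $1+p+\dots+p^a$ to the optimal value $p^a$, and it includes $p=2$. The hypotheses of Theorem \ref{main:A} cannot be weakened.

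\begin{maintheorem}[Section \ref{ss:proofB}]\label{main:B}
For any $G$, $\cO$, and $X$, the following are equivalent.
\begin{enumerate}[(a)]
\item Conditions \textup{(F1)} and \textup{(F2)} hold.
\item $\uR$ is projective as a Mackey functor.
\item $\uR$ is flat as a Mackey functor.
\item $\uA$ has finite projective dimension over $\uR$.
\item $\uTor_n^{\uR}(\uA,\uA)=0$ for at least one $n\geq 13$.
\item $\uHH_*(\uR)\cong\uR\boxtimes\uTor_*^{\uR}(\uA,\uA)$ as graded Mackey functors.
\end{enumerate}
The number $13$ cannot be lowered.
\end{maintheorem}

The equivalence of (a), (b), and (c) extends the classification in \cite{HMQ23} from solvable groups to all finite groups. The implication (b)$\Rightarrow$(f) is \cite[Corollary 4.12]{MQS24a}; its converse is new. The implication (e)$\Rightarrow$(c) shows that the behavior found for $C_p$ in \cite{MQS24b} occurs in every non-flat case.

Our resolution also computes Tor. For a subset $T\subseteq X$ with stabilizer $G_T$, let $S^{\bR T}$ be the sphere of the permutation representation $\bR T$, and let $\uH_*$ denote reduced Bredon homology with Burnside coefficients.

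\begin{maintheorem}[Theorems \ref{thm:tor} and \ref{thm:hh}]\label{main:C}
If $\uR$ is flat and $X_G=X$, then
\[
\uTor_n^{\uR}(\uA,\uA)\cong\bigoplus_{[T]}\Ind_{G_T}^G\uH_n(S^{\bR T}),
\]
where the sum is over the $G$-orbits of subsets of $X$. The remaining flat cases are given by the same formula with idempotents inserted. Whether or not $\uR$ is flat, each level of $\uHH_*(\uR)$ is the homology of an explicit disjoint union of quotients of tori, and $\uHH_n(\uR)=0$ for large $n$.
\end{maintheorem}

\begin{maincorollary}[Theorem \ref{thm:cyclic}]
For every cyclic $p$-group $G$ and $\uR=\uA^{\cO^\top}[x_{G/e}]$, all levels of $\uTor_*^{\uR}(\uA,\uA)$ are given by the closed formula in Theorem \ref{thm:cyclic}.
\end{maincorollary}

For $C_p$ with $p\geq5$, and for $C_9$, the answer differs in its torsion from the one stated in \cite{MQS24a}. We explain the discrepancy in Remark \ref{rem:discrepancy}. Our proofs do not use the calculations of \cite{MQS24a,MQS24b}.

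The idea behind Theorem \ref{main:A} is as follows. The exterior powers in the usual Koszul complex are indexed by the faces of a simplex, and a group element can preserve a face without fixing it pointwise. We use the barycentric subdivision instead, where this cannot happen. The differential and a contracting homotopy are then signed sums of maps of $G$-sets, so they lift to Mackey functors. Nonequivariantly, the resulting complex is a cellular resolution in the sense of Bayer and Sturmfels \cite{BS98}. It has minimal length, but we make no claim that its terms are as small as possible. A related sign problem for permutation modules is handled by other means in \cite{BG23}. For Theorem \ref{main:B}, we reduce to two families of minimal non-flat examples and compute enough of Tor for each of them by a recursion on weight.

\subsection{Outline}

Section \ref{sec:background} fixes notation. In Section \ref{sec:free}, we describe free incomplete Tambara functors as monoid algebras. We construct the Koszul resolution in Section \ref{sec:koszul} and apply it to Tor and Hochschild homology in Section \ref{sec:tor}. Section \ref{sec:nonflat} treats the non-flat case and completes the proof of Theorem \ref{main:B}. Section \ref{sec:cyclic} contains the calculations for cyclic $p$-groups.

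\section{Background}\label{sec:background}

\subsection{Mackey functors}

We refer to \cite[Section 2]{MQS24a} and \cite{Lew81} for Mackey functors, the box product $\boxtimes$, Green functors, and their modules. Projective modules are flat, so $\uTor$ can be computed by resolving either variable. Restriction $i_K^*$ to a subgroup is exact, strong monoidal, and preserves free modules, so it commutes with $\uTor$. We write $\pd$ for projective dimension, $\Sigma$ for the shift of a complex, and $\bN=\{0,1,2,\dots\}$.

For a Mackey functor $\uN$ and $L\leq G$, let $\Phi^L\uN$ be the quotient of $\uN(G/L)$ by the transfers from proper subgroups of $L$. The functor $\Phi^L$ is right exact. If $\Phi^L\uN=0$ for all $L$, then $\uN=0$, by induction on $|L|$. The Burnside ring $A(G)$ acts on every Mackey functor, and $b\in A(G)$ acts on $\Phi^L\uN$ by its mark $\varphi_L(b)\in\bZ$.

\begin{theorem}[Dress \cite{Dre69}]\label{thm:dress}
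Let $\mathcal F$ be a conjugation-invariant set of subgroups of $G$ such that $L\in\mathcal F$ if and only if $L^\infty\in\mathcal F$. Then there is a unique idempotent of $A(G)$ whose mark is $1$ on $\mathcal F$ and $0$ elsewhere.
\end{theorem}

\subsection{Coefficient systems}

A \emph{coefficient system} $Z$ is a contravariant functor from the orbit category of $G$ to sets. We write $Z(L)$ for its value on $G/L$. A $G$-set $U$ gives the coefficient system $L\mapsto U^L$, also denoted $U$. Forgetting addition and transfers turns a Mackey functor into a coefficient system, and we write $Z\mapsto\uA[Z]$ for the left adjoint. By the Yoneda lemma, $\uA[U]$ is the free Mackey functor on the $G$-set $U$. For a Green functor $\uR$, we write $\uR\{U\}=\uR\boxtimes\uA[U]$ for the free module on $U$. The construction $\uA[-]$ is well known in various forms; see \cite{Jac86,Nak11}.

\begin{lemma}\label{lem:linearize}
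\leavevmode
\begin{enumerate}[(a)]
\item For $K\leq G$, there is an isomorphism, natural in $Z$,
\[
\uA[Z](G/K)\cong\bigoplus_{(L)\leq K}\bZ[Z(L)/N_K(L)],
\]
under which $z\in Z(L)$ corresponds to $\tr_L^K z$. The sum is over $K$-conjugacy classes of subgroups of $K$. In particular, $\uA[-]$ preserves injections, and $\Phi^L\uA[Z]=\bZ[Z(L)]$.
\item The functor $\uA[-]$ is strong symmetric monoidal: $\uA[Z\times Z']\cong\uA[Z]\boxtimes\uA[Z']$.
\item Let $Z\subseteq Z'$, and let $f\in A(G)$ be an idempotent such that $Z(L)=Z'(L)$ whenever $\varphi_L(f)=1$. Then $f\uA[Z]=f\uA[Z']$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), transfer defines a natural map from right to left. Both sides preserve colimits, and every coefficient system is a colimit of orbits. For $Z=G/H$, the statement is the usual basis of spans $G/H\leftarrow G/L\to G/K$. The same argument in each variable proves (b), using the map $(z,z')\mapsto z\otimes z'$ and the defining property of the box product on free Mackey functors. For (c), each $\Phi^L$ vanishes on $f(\uA[Z']/\uA[Z])$.
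\end{proof}

Let $W$ be a based $G$-CW complex. Applying $\uA[-]$ to the $G$-sets of cells other than the base point gives a chain complex of Mackey functors, whose homology we denote $\uH_*(W)$. Lemma \ref{lem:linearize}(a) gives
\begin{equation}\label{eq:bredon}
\uH_n(W)(G/K)\cong\bigoplus_{(L)\leq K}\widetilde H_n\big(W^L/N_K(L);\bZ\big).
\end{equation}

\subsection{Incomplete Tambara functors}

Let $\cO$ be an indexing category \cite{BH18}. A finite $L$-set $U$ is \emph{admissible} if $G\times_LU\to G/L$ lies in $\cO$. Sets with trivial action are admissible, and a set is admissible exactly when its orbits are. Admissibility is preserved by conjugation and by restriction to subgroups. Thus, if $L/J$ is admissible and $L'\leq L$, then $L'/(L'\cap J)$ is admissible. It follows that
\[
X_e=X,\qquad gX_L=X_{gLg^{-1}},\qquad X_L\subseteq X_{L'}\quad\text{for }L'\leq L.
\]
All finite sets are admissible for the complete indexing category $\cO^\top$.

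The value of $\uR=\uA^{\cO}[x_X]$ at $G/K$ is the Grothendieck group of polynomials $X\leftarrow V'\to V\to G/K$ with $V'\to V$ in $\cO$. This $\cO$-Tambara functor represents evaluation at $X$. The box product is the coproduct of $\cO$-Tambara functors. An $\uR$-module is a module over the underlying Green functor. As in \cite[Section 4]{MQS24a}, $\uHH_*(\uR)$ is the homology of the cyclic nerve $[k]\mapsto\uR^{\boxtimes(k+1)}$.

\section{Free incomplete Tambara functors as monoid algebras}\label{sec:free}

Let $M(L)$ be the set of isomorphism classes of admissible $L$-sets equipped with an $L$-map to $X$. Under disjoint union, $M(L)$ is the free commutative monoid $\bN^{\Omega_L}$ on the finite set $\Omega_L$ of transitive classes. Restriction and conjugation make $M$ a coefficient system of commutative monoids, so $\uA[M]$ is a Green functor. The next statement is a reformulation of the definition of $\uR$; compare \cite{Nak11}.

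\begin{proposition}\label{prop:monoid}
There is an isomorphism of Green functors $\uA[M]\cong\uR$.
\end{proposition}

\begin{proof}
Send $U\in M(L)$ to the polynomial $X\leftarrow G\times_LU\to G/L=G/L$. This commutes with restriction and conjugation and takes disjoint unions to products, so it extends to a map of Green functors. The group $\uR(G/K)$ has a basis consisting of the polynomials $X\leftarrow V'\to V\to G/K$ with $V$ transitive. These correspond to the $K$-conjugacy classes of pairs $(L,U)$ with $L\leq K$ and $U\in M(L)$. By Lemma \ref{lem:linearize}(a), our map carries a basis to a basis.
\end{proof}

We grade $\uR$ by the cardinality of $U$, which we call the \emph{weight}. Then $\uR_0=\uA$, and the projection $\varepsilon\colon\uR\to\uA$ is the augmentation that sends the generators to zero.

For a finite $G$-set $Y$, let $\bN^Y$ be the $G$-monoid of functions $Y\to\bN$. Counting the points in each fiber defines a map of coefficient systems $M\to\bN^X$.

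\begin{lemma}\label{lem:F1}
If \textup{(F1)} holds, this map identifies $M(L)$ with $(\bN^{X_L})^L$. If \textup{(F2)} also holds, then each $X_L$ is $G$-stable.
\end{lemma}

\begin{proof}
Let $L/J\to X$ be an admissible orbit over $X$, sending the identity coset to $\xi$. Then $J\leq L_\xi$, and $L_\xi/J$ is admissible. By (F1), $J=L_\xi$. So $\Omega_L$ is the set of $L$-orbits in $X_L$, which proves the first claim.

Now assume (F2). If $C\leq G_\xi$ is cyclic, then $X_C=X_e=X$, so every $C$-orbit in $X$ is admissible. By (F1), $C$ acts trivially on $X$. Hence $G_\xi=G_{g\xi}$ for all $g\in G$, and membership in $X_L$ is constant on $G$-orbits.
\end{proof}

Assume (F1) and (F2). For each $G$-stable subset $Y\subseteq X$, Theorem \ref{thm:dress} provides an idempotent $f_Y\in A(G)$ with $\varphi_L(f_Y)=1$ exactly when $X_L=Y$. These idempotents are orthogonal and sum to $1$. If $X_G=X$, then $f_X=1$.

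\begin{proposition}\label{prop:product}
If \textup{(F1)} and \textup{(F2)} hold, there is an isomorphism of augmented Green functors
\[
\uR\cong\prod_Y f_Y\uA[\bN^Y].
\]
In particular, $\uR$ is projective as a Mackey functor.
\end{proposition}

\begin{proof}
Regard $M$ and $\bN^Y$ as subsystems of $\bN^X$. The inclusions of $M\cap\bN^Y$ into $M$ and into $\bN^Y$ are equalities at every $L$ with $X_L=Y$. By Lemma \ref{lem:linearize}(c), $f_Y\uR\cong f_Y\uA[\bN^Y]$. The latter is a summand of a free Mackey functor.
\end{proof}

\begin{example}
Let $G$ be nonsolvable and $X=G/e$. Declare $L/J$ admissible if $L$ is solvable or $J=L$. This defines an indexing category satisfying (F1) and (F2), so $\uR$ is projective even though $G/e$ is not admissible. That nonsolvable groups give additional projective examples was already observed in \cite[Section 6]{HMQ23}.
\end{example}

\section{Koszul resolutions for arbitrary finite groups}\label{sec:koszul}

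We first resolve $\uA$ over $\uA[\bN^Y]$ for an arbitrary finite $G$-set $Y$. We write $x^v$ for the monomial corresponding to $v\in\bN^Y$, and $x^T$ when $v$ is the indicator function $1_T$ of a subset $T$.

\begin{construction}\label{con:koszul}
Let $\Fl_k(Y)$ be the $G$-set of flags
\[
\sigma=(\emptyset=T_0\subsetneq T_1\subsetneq\dots\subsetneq T_k\subseteq Y).
\]
Thus $\Fl_0(Y)$ is a point, and $\Fl_k(Y)$ is empty for $k>|Y|$. Call $T_k$ the \emph{top} of $\sigma$. For $1\leq i\leq k$, let $\sigma_i$ be the flag obtained by omitting $T_i$. Define free $\uA[\bN^Y]$-modules
\[
\uK_k(Y)=\uA[\bN^Y]\{\Fl_k(Y)\}=\uA[\bN^Y\times\Fl_k(Y)].
\]
On the generator $\sigma$, which lives at level $G/G_\sigma$, the differential is
\begin{equation}\label{eq:d}
d\sigma=\sum_{i=1}^{k-1}(-1)^{i-1}\sigma_i+(-1)^{k-1}x^{T_k\setminus T_{k-1}}\sigma_k.
\end{equation}
Each term is induced by a $\bN^Y$-equivariant map of $G$-sets, so $d$ is a map of modules. It preserves weight if we give $\sigma$ the weight $|T_k|$.
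\end{construction}

\begin{proposition}\label{prop:contract}
The augmented sequence $\uK_\bullet(Y)\xrightarrow{\varepsilon}\uA$ is a chain complex, and it is contractible as a complex of Mackey functors.
\end{proposition}

\begin{proof}
Replace $(v,\sigma)$ by $(u,\sigma)$, where $u=v+1_{T_k}$. This identifies $\bN^Y\times\Fl_k(Y)$ with the $G$-set
\[
Z_k=\{(u,\sigma): T_k\subseteq\supp u\}.
\]
In these coordinates, $d(u,\sigma)=\sum_{i=1}^k(-1)^{i-1}(u,\sigma_i)$. Hence $d^2=0$.

The summand with $u=0$ is $\uA$ in degree zero, and $\varepsilon$ is the projection onto it. On the complementary summand, let $\sigma^+$ be the flag obtained by appending $\supp u$ to $\sigma$, and put
\[
h(u,\sigma)=\begin{cases}(-1)^k(u,\sigma^+)&\text{if }T_k\neq\supp u,\\0&\text{if }T_k=\supp u.\end{cases}
\]
The two cases are $G$-subsets of $Z_k$, and $(u,\sigma)\mapsto(u,\sigma^+)$ is a $G$-map. So $h$ is a map of Mackey functors, and it suffices to check $dh+hd=\id$ on elements of $Z_k$. We suppress $u$. If $T_k\neq\supp u$, then
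\[
dh\sigma=\sigma+(-1)^k\sum_{i=1}^k(-1)^{i-1}(\sigma_i)^+,\qquad
hd\sigma=(-1)^{k-1}\sum_{i=1}^k(-1)^{i-1}(\sigma_i)^+.
\]
If $T_k=\supp u$, then $k\geq1$, and $h$ kills $\sigma$ as well as every $\sigma_i$ with $i<k$. In this case $hd\sigma=(-1)^{k-1}h\sigma_k=\sigma$.
\end{proof}

\begin{theorem}\label{thm:koszul}
Assume \textup{(F1)} and \textup{(F2)}. Then
\[
\uK_\bullet=\bigoplus_Yf_Y\uK_\bullet(Y)
\]
is a resolution of $\uA$ by finitely generated projective $\uR$-modules, and $\pd_{\uR}\uA=|X|$. If $X_G=X$, then $\uK_k=\uR\{\Fl_k(X)\}$ is free.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:product}, we have $\uK_k=\uR\boxtimes\uP_k$, where
\[
\uP_k=\bigoplus_Yf_Y\uA[\Fl_k(Y)].
\]
This is a finitely generated projective Mackey functor, which vanishes for $k>|X|$. The complex is a resolution by Proposition \ref{prop:contract}. Evaluating any projective resolution at $G/e$ gives a projective resolution of $\bZ$ over a polynomial ring in $|X|$ variables, so its length is at least $|X|$.
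\end{proof}

\begin{example}
Let $G=C_2$ and $\uR=\uA^{\cO^\top}[x_{C_2/e}]$, with underlying variables $x^{(0)},x^{(1)}$. The resolution is
\[
0\to\uR\{c_{C_2/e}\}\to\uR\{z_{C_2/e}\}\oplus\uR\{b_{C_2/C_2}\}\to\uR\to\uA\to0,
\]
with $dz=x^{(0)}$, $db=\nm_e^{C_2}(x^{(0)})$, and $dc=\res_e^{C_2}(b)-x^{(1)}z$.
\end{example}

\section{Tor and Hochschild homology}\label{sec:tor}

\subsection{Tor in the flat case}

Assume (F1) and (F2). For a subset $T\subseteq X$, put $f^T=\sum_{Y\supseteq T}f_Y$. This idempotent equals $1$ if $X_G=X$.

\begin{theorem}\label{thm:tor}
There is an isomorphism of Mackey functors
\[
\uTor_n^{\uR}(\uA,\uA)\cong\bigoplus_{[T]}f^T\Ind_{G_T}^G\uH_n(S^{\bR T}),
\]
where the sum is over the $G$-orbits of subsets of $X$. If $X_G=X$, then
\begin{equation}\label{eq:levels}
\uTor_n^{\uR}(\uA,\uA)(G/K)\cong\bigoplus_{(L)\leq K}\ \bigoplus_{[T]}\widetilde H_n\big(S^{\bR(T/L)}/N_K(L)_T;\bZ\big),
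\end{equation}
where now $T$ runs over the $N_K(L)$-orbits of $L$-stable subsets of $X$.
\end{theorem}

\begin{proof}
Base change to $\uA$ kills the last term of \eqref{eq:d}. The other terms preserve the top of a flag, so the complex splits according to the orbit of the top.

Fix $T$, and write $S^{\bR T}=(0,1)^T\cup\{\infty\}$. To a flag $\sigma$ with top $T$, associate the set of points that take a constant value $t_i$ on each $T_i\setminus T_{i-1}$, with $1>t_1>\dots>t_k>0$. These open simplices partition $(0,1)^T$. An element of $G_T$ that preserves one of them fixes it pointwise, so we have a $G_T$-CW structure. The faces $t_1=1$ and $t_k=0$ go to the base point, and the face $t_i=t_{i+1}$ is the cell of $\sigma_i$. Therefore, up to an overall sign in the differential, $\uK_\bullet(Y)\boxtimes_{\uA[\bN^Y]}\uA$ is the reduced cellular chain complex of $\bigvee_{T\subseteq Y}S^{\bR T}$. Multiplying by $f_Y$ and summing over $Y$ gives the first formula. The second follows from \eqref{eq:bredon}.
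\end{proof}

For $X=G/e$, this wedge of spheres is the one produced by the distributive law of \cite{HHR16} for the norm of $S^0\vee S^1$.

\subsection{Bimodule resolutions}

The first part of the next proposition is \cite[Corollary 4.12]{MQS24a} when $X$ is an orbit, and the change of variables in the proof comes from there. The second part is a syzygy theorem.

\begin{proposition}\label{prop:hhtor}
Assume \textup{(F1)} and \textup{(F2)}. Then $\uHH_*(\uR)\cong\uR\boxtimes\uTor_*^{\uR}(\uA,\uA)$. Moreover, every $\uR$-module $\uN$ satisfies $\pd_{\uR}\uN\leq\pd_{\uA}\uN+|X|$.
\end{proposition}

\begin{proof}
The $\cO$-Tambara functor $\uR^e=\uR\boxtimes\uR$ is free on two elements $x',x''\in\uR^e(X)$. Let $\theta$ be its automorphism $x'\mapsto x'$, $x''\mapsto x''-x'$. The composite of $\theta$ with the multiplication $\uR^e\to\uR$ is $\id\boxtimes\varepsilon$. Transporting the resolution $\uR\boxtimes\uK_\bullet\to\uR\boxtimes\uA$ along $\theta$ gives a resolution $\uB_\bullet$ of the bimodule $\uR$ with
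\[
\uB_k\cong\uR^e\boxtimes\uP_k,\qquad\uB_\bullet\boxtimes_{\uR^e}\uR\cong\uR\boxtimes(\uK_\bullet\boxtimes_{\uR}\uA).
\]
Since $\uR$ is a projective Mackey functor, the bar resolution shows that $\uHH_*(\uR)\cong\uTor_*^{\uR^e}(\uR,\uR)$, and $\uR\boxtimes-$ is exact. This proves the first claim.

The bounded exact complex $\uB_\bullet\to\uR$ consists of projective right $\uR$-modules, so it splits. Hence $\uB_\bullet\boxtimes_{\uR}\uN$ is a resolution of $\uN$ of length at most $|X|$. Its terms $\uR\boxtimes\uP_k\boxtimes\uN$ have projective dimension at most $\pd_{\uA}\uN$ over $\uR$.
\end{proof}

\subsection{Hochschild homology without flatness}

Now let $\cO$ and $X$ be arbitrary. The group $N_G(L)$ acts on $M(L)=\bN^{\Omega_L}$ by permuting $\Omega_L$.

\begin{theorem}\label{thm:hh}
For every free incomplete Tambara functor $\uR$ and every $K\leq G$,
\[
\uHH_n(\uR)(G/K)\cong\bigoplus_{(L)\leq K}\ \bigoplus_{[m]\in M(L)/N_K(L)}H_n\big((S^1)^{\supp m}/N_K(L)_m;\bZ\big).
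\]
In particular, $\uHH_n(\uR)=0$ for $n>\max_L|\Omega_L|$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:monoid} and Lemma \ref{lem:linearize}(b), the cyclic nerve of $\uR$ is $\uA[B^{\mathrm{cy}}M]$, where $B^{\mathrm{cy}}$ is the cyclic bar construction of a monoid. By Lemma \ref{lem:linearize}(a), its homology at $G/K$ is the sum over $(L)$ of the homology of $|B^{\mathrm{cy}}M(L)|/N_K(L)$.

The space $|B^{\mathrm{cy}}\bN|$ is homotopy equivalent to the disjoint union of a point in weight zero and a circle in each positive weight \cite[Section 3]{Rog09}. Taking the $\Omega_L$-th power of this equivalence gives
\[
|B^{\mathrm{cy}}M(L)|=|B^{\mathrm{cy}}\bN|^{\Omega_L}\simeq\coprod_{m\in M(L)}(S^1)^{\supp m},
\]
equivariantly for all permutations of $\Omega_L$. Passing to orbits gives the formula. The orbit spaces are CW complexes of dimension at most $|\Omega_L|$.
\end{proof}

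\section{Tor over non-flat free incomplete Tambara functors}\label{sec:nonflat}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:nonflat}
If \textup{(F1)} or \textup{(F2)} fails, then $\uR$ is not flat, and $\uTor_n^{\uR}(\uA,\uA)\neq0$ for every $n\geq13$.
\end{theorem}

\subsection{Reduction to minimal examples}

\begin{definition}
The triple $(G,\cO,X)$ is of \emph{type I} if $G$ is a nontrivial cyclic $p$-group, $X$ is a point, and the only nontrivial admissible orbit of any subgroup of $G$ is the $G$-orbit with $p$ elements. It is of \emph{type II} if $G$ is not perfect, $X$ is transitive, $M(G)=\{0\}$, and $M(L)\to(\bN^X)^L$ is bijective for all $L<G$.
\end{definition}

\begin{lemma}\label{lem:reduce}
If \textup{(F1)} or \textup{(F2)} fails, then $(K,i_K^*\cO,X')$ is of type I or II for some subgroup $K\leq G$ and some $K$-orbit $X'\subseteq X$.
\end{lemma}

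\begin{proof}
Suppose (F1) fails. Choose $K$ minimal among the subgroups that fix some $\xi\in X$ and have an admissible orbit $K/J$ with $J<K$. For $L<K$, the admissible orbit $L/(L\cap J)$ is trivial by minimality, so $L\leq J$. Thus $J$ is the unique maximal subgroup of $K$. It follows that $K$ is a cyclic $p$-group and $[K:J]=p$. Taking $X'=\{\xi\}$ gives type I.

Suppose (F1) holds and (F2) fails. Choose $K$ minimal with $X_K\neq X_{K^\infty}$. Then $K$ is not perfect. Both sets are $K$-stable, so there is a $K$-orbit $X'\subseteq X_{K^\infty}\setminus X_K$. For $L<K$, minimality gives $X_L=X_{L^\infty}\supseteq X_{K^\infty}\supseteq X'$. By Lemma \ref{lem:F1}, we obtain type II.
\end{proof}

Let $\uR'$ be the free incomplete Tambara functor of the smaller triple. By Proposition \ref{prop:monoid}, $i_K^*\uR$ is free on the $K$-set $X$. Sending the generators outside $X'$ to zero exhibits $\uR'$ as a retract of the augmented Green functor $i_K^*\uR$. Hence $\uTor_*^{\uR'}(\uA,\uA)$ is a summand of $i_K^*\uTor_*^{\uR}(\uA,\uA)$, and $\uTor_*^{\uA}(\uR',\uR')$ is a summand of $i_K^*\uTor_*^{\uA}(\uR,\uR)$. To prove Theorem \ref{thm:nonflat}, it therefore suffices to show, for types I and II, that
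\begin{equation}\label{eq:goal}
\uTor_i^{\uA}(\uR,\uR)\neq0\ \text{ for some }i>0,\qquad\uTor_n^{\uR}(\uA,\uA)\neq0\ \text{ for all }n\geq13.
\end{equation}
In both types, $G$ has a normal subgroup of some prime index $p$. We assume this until the end of Section \ref{ss:typeII}.

\subsection{The Mackey functor concentrated at the top level}

Let $\uLa$ have value $\bZ$ at $G/G$ and $0$ at all other orbits. It is the quotient of $\uA$ by the ideal $\ua_0$ generated by the levels $G/L$ with $L<G$. Consequently $\uN\boxtimes\uLa\cong\Phi^G\uN\otimes\uLa$ for every $\uN$. In particular, $\uA[U]\boxtimes\uLa=0$ if $U^G=\emptyset$.

Choose a resolution $\uF^G_\bullet\to\uLa$ by finitely generated free Mackey functors, with $\uF_0^G=\uA$ and with $\uF_1^G$ free on a $G$-set without fixed points. Put $D=\Phi^G\uF^G_\bullet$. This is a complex of finitely generated free abelian groups with $D_0=\bZ$ and $D_1=0$. So $D=\bZ\oplus I$, where $I=D_{\geq2}$. In the derived category of Mackey functors,
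\begin{equation}\label{eq:DI}
\uLa\dbox\uLa\simeq D\otimes\uLa,\qquad\uLa\dbox\Sigma\ua_0\simeq I\otimes\uLa.
\end{equation}

\begin{lemma}\label{lem:I}
For each $j\geq0$, the group $H_{4j+3}(I)$ has a summand $\bZ/p$. If $G=C_p$, these summands are all of the homology of $I$. Consequently, $H_n(I^{\otimes r})\neq0$ whenever $n=3r+4j+i$ with $j\geq0$ and $0\leq i<r$.
\end{lemma}

\begin{proof}
First consider $C=C_p$, with generator $\gamma$, and let $t=[C/e]\in A(C)$. Inspection of the two levels shows that $\uLa$ has the familiar resolution of period four
\[
\uA\leftarrow\uA[C/e]\xleftarrow{1-\gamma}\uA[C/e]\xleftarrow{\tr}\uA\xleftarrow{p-t}\uA\leftarrow\uA[C/e]\xleftarrow{1-\gamma}\cdots.
\]
Here the unlabeled maps are induced by $C/e\to C/C$, and $\tr$ sends $1$ to the transfer of the generator. We take this as $\uF^C_\bullet$. Applying $\Phi^C$ gives $\bZ\leftarrow0\leftarrow0\leftarrow\bZ\xleftarrow{p}\bZ\leftarrow0\leftarrow\cdots$, which has the stated homology.

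In general, let $q\colon G\to C$ be a surjection with kernel $H$. Inflation $U\mapsto q^*U$ and fixed points $U\mapsto U^H$ preserve pullbacks and disjoint unions. They thus induce additive functors between the Burnside categories, and hence between the categories of finitely generated free Mackey functors. On these categories,
\[
(q^*-)^H=\id,\qquad\Phi^G=\Phi^C\circ(-)^H.
\]
The complexes $q^*\uF_\bullet^C$ and $(\uF^G_\bullet)^H$ have $\uA$ in degree zero, and in degree one they are free on sets without fixed points. So each is augmented over the corresponding $\uLa$. The comparison theorem for resolutions gives chain maps
\[
\alpha\colon q^*\uF_\bullet^C\to\uF_\bullet^G,\qquad\beta\colon(\uF_\bullet^G)^H\to\uF_\bullet^C
\]
that are the identity in degree zero. The endomorphism $\beta\circ\alpha^H$ of $\uF_\bullet^C$ lifts the identity of $\uLa$, so it is homotopic to the identity. Applying $\Phi^C$ shows that $\Phi^C\uF_\bullet^C$ is a homotopy retract of $D$. The last claim follows from the K\"unneth formula.
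\end{proof}

For a nonnegatively graded Green functor with weight-zero part $\uA$, we write $\uE$ for the derived box product of $\uA$ with itself over that Green functor, and $\uE_v$ for its part of weight $v$. We use two facts, stated here for $\uR$. First, for a nonnegatively graded module $\uN$, the weight-zero part of $\uN\dbox_{\uR}\uA$ is $\uN_0$. Second,
\begin{equation}\label{eq:basechange}
\uLa\dbox_{\uR}\uA\simeq\uLa\dbox\uE.
\end{equation}
Both follow by taking a graded free resolution of $\uA$ that starts with $\uR$ and whose later terms are generated in positive weights. We write $\uN(-1)$ for $\uN$ with all weights raised by one.

\subsection{Type I}

Here $M(L)=\bN$ for $L<G$, with generator $x$. The monoid $M(G)$ is free on $x$ and one further element $\nu$, which restricts to $x^p$ on every proper subgroup. Thus $y=\nu-x^p\in\uR(G/G)$ restricts to zero on every proper subgroup. By Lemma \ref{lem:linearize}(a),
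\[
\uR=\uQ\otimes\bZ[x],\qquad\text{where}\quad\uQ=\uA\oplus\bigoplus_{i\geq1}\uLa\,y^i.
\]
In particular, $\uLa$ is a summand of $\uR$, so $\uTor_3^{\uA}(\uR,\uR)\neq0$ by \eqref{eq:DI} and Lemma \ref{lem:I}. Tensoring a resolution over $\uQ$ with the Koszul complex of $x$ gives
\begin{equation}\label{eq:RQ}
\uTor_n^{\uR}(\uA,\uA)\cong\uTor_n^{\uQ}(\uA,\uA)\oplus\uTor_{n-1}^{\uQ}(\uA,\uA).
\end{equation}

\begin{proposition}\label{prop:typeI}
Grade $\uQ$ by giving $y$ weight one, and let $\uE=\uA\dbox_{\uQ}\uA$. Then $\uE_m\simeq\Sigma^mI^{\otimes(m-1)}\otimes\uLa$ for all $m\geq1$.
\end{proposition}

\begin{proof}
Let $\uN=\uQ\boxtimes\uLa=\uLa[y]$ and $\uF=\uN\dbox_{\uQ}\uA$. There are exact sequences of graded $\uQ$-modules
\[
0\to\uN(-1)\xrightarrow{y}\uQ\to\uA\to0,\qquad0\to\uN(-1)\xrightarrow{y}\uN\to\uLa\to0.
\]
The first gives $\uE_m\simeq\Sigma\uF_{m-1}$ for $m\geq1$. In particular, $\uE_1\simeq\Sigma\uLa$. Multiplication by $y$ on a free resolution of $\uN$ becomes zero after base change to $\uA$. So the second sequence and \eqref{eq:basechange} give $\uLa\dbox\uE\simeq\uF\oplus\Sigma\uF(-1)$. In weight $m\geq1$, this reads
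\[
\uLa\dbox\uE_m\simeq\Sigma^{-1}\uE_{m+1}\oplus\uE_m.
\]
If the proposition holds for $m$, then by \eqref{eq:DI} the left side is $\uE_m\oplus(\Sigma^mI^{\otimes m}\otimes\uLa)$. Complexes of free abelian groups split, so this object is the sum of the shifts of its homology Mackey functors. The same is then true of its retract $\Sigma^{-1}\uE_{m+1}$. Each of these homology Mackey functors is a finitely generated abelian group placed at level $G/G$, so we may cancel the homology of $\uE_m$. This gives $\Sigma^{-1}\uE_{m+1}\simeq\Sigma^mI^{\otimes m}\otimes\uLa$.
\end{proof}

By Lemma \ref{lem:I}, $\uE_4$ has nonzero homology in degrees $13+4j$, $14+4j$, and $15+4j$ for all $j\geq0$. The second summand of \eqref{eq:RQ} supplies the degrees $16+4j$. This proves \eqref{eq:goal} for type I.

\begin{example}\label{ex:sharp}
The free $C_p$-Tambara functor $\uR=\uA^{\cO^\top}[x_{C_p/C_p}]$ is of type I. In this case, $\uE_0$ and $\uE_1$ have homology in degrees $0$ and $1$, respectively. The homology of $\uE_2$ lies in degrees $5+4j$, that of $\uE_3$ in degrees $9+4j$ and $10+4j$, and that of $\uE_m$ for $m\geq4$ in degrees at least $13$. Nothing occurs in degree $11$ or $12$. So $\uTor_{12}^{\uR}(\uA,\uA)=0$, in agreement with \cite{MQS24b}, although $\uR$ is not flat.
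\end{example}

\subsection{Type II}\label{ss:typeII}

Put $w=|X|$. Since $X$ is transitive, $\bN^X$ has exactly one fixed point of weight $w$. This gives an exact sequence
\[
0\to\uR_w\to\uA[(\bN^X)_w]\to\uLa\to0
\]
with free middle term. Shifting dimensions twice, we obtain
\[
\uTor_1^{\uA}(\uR_w,\uR_w)\cong\uTor_3^{\uA}(\uLa,\uLa)\neq0.
\]

\begin{proposition}\label{prop:typeII}
Let $\uE=\uA\dbox_{\uR}\uA$. Then $\uE_{mw}\simeq I\otimes D^{\otimes(m-2)}\otimes\uLa$ for all $m\geq2$.
\end{proposition}

\begin{proof}
We cut down the complex $\uK_\bullet(X)$. Let $Z_k^\circ$ be the subsystem of $Z_k=\bN^X\times\Fl_k(X)$ that agrees with $Z_k$ on all proper subgroups and has
\[
Z_0^\circ(G)=\{0\},\qquad Z_k^\circ(G)=\emptyset\quad\text{for }k>0.
\]
These subsystems are preserved by the action of $M$, by the maps occurring in $d$, and by the map occurring in the contraction $h$ of Proposition \ref{prop:contract}. Hence $\uK^\circ_\bullet=\uA[Z^\circ_\bullet]$ is a resolution of $\uA$ by graded $\uR$-modules.

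The only $G$-fixed flags are the flag of length zero and the flag $\tau=(\emptyset\subsetneq X)$. If $U^G=\emptyset$, then $M\times U=\bN^X\times U$ as coefficient systems. Therefore
\[
\uK_0^\circ=\uR,\qquad\uK_1^\circ=\ua\cdot\tau\oplus\uR\{\Fl_1(X)\setminus\{\tau\}\},\qquad\uK_k^\circ=\uR\{\Fl_k(X)\}\quad(k\geq2),
\]
where $\ua$ is the kernel of $\uR\to\uA\to\uLa$. The weight-zero part of $\ua$ is $\ua_0$. The flag $\tau$ has weight $w$, and every flag has weight at most $w$.

Filtering $\uK^\circ_\bullet$ by degree gives a finite filtration of $\uE$ with quotients $\Sigma^k\uK_k^\circ\dbox_{\uR}\uA$. In weight $v+w$ with $v>0$, the free summands contribute nothing. Since $(\uR\dbox_{\uR}\uA)_v=0$, we find
\begin{equation}\label{eq:recursion}
\uE_{v+w}\simeq\Sigma(\ua\dbox_{\uR}\uA)_v\simeq(\uLa\dbox_{\uR}\uA)_v\simeq\uLa\dbox\uE_v.
\end{equation}
In weight $w$, the contributions are $\Sigma\ua_0$ and shifts of free Mackey functors on $G$-sets without fixed points. The latter are killed by $\uLa\dbox-$. So \eqref{eq:recursion} and \eqref{eq:DI} give
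\[
\uE_{2w}\simeq\uLa\dbox\uE_w\simeq\uLa\dbox\Sigma\ua_0\simeq I\otimes\uLa.
\]
Each further application of \eqref{eq:recursion} tensors this with $D$.
\end{proof}

Since $D=\bZ\oplus I$, both $I^{\otimes3}\otimes\uLa$ and $I^{\otimes4}\otimes\uLa$ are summands of $\uE_{5w}$. By Lemma \ref{lem:I}, $\uTor_n^{\uR}(\uA,\uA)\neq0$ for all $n\geq9$. This proves \eqref{eq:goal} for type II and completes the proof of Theorem \ref{thm:nonflat}.

\subsection{Proof of Theorem \ref{main:B}}\label{ss:proofB}

Condition (a) implies (b), (d), and (f) by Proposition \ref{prop:product}, Theorem \ref{thm:koszul}, and Proposition \ref{prop:hhtor}, respectively. The implications (b)$\Rightarrow$(c) and (d)$\Rightarrow$(e) are immediate. Since $\uA$ is a summand of $\uR$, condition (f) makes $\uTor_n^{\uR}(\uA,\uA)$ a summand of $\uHH_n(\uR)$. Thus (f) implies (e) by Theorem \ref{thm:hh}. Each of (c) and (e) implies (a) by Theorem \ref{thm:nonflat}. Finally, Example \ref{ex:sharp} shows that $13$ cannot be lowered.\qed

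\section{Calculations for cyclic $p$-groups}\label{sec:cyclic}

Let $p$ be any prime, let $G$ be a cyclic $p$-group, and let $\uR=\uA^{\cO^\top}[x_{G/e}]$. For $r,j\geq0$, define abelian groups $\Gamma_n(r,j)$ as follows. If $p=2$, $j$ is odd, and $r\geq1$, put
\[
\Gamma_n(r,j)=\begin{cases}\bZ/2&\text{if $n$ is odd and }j<n<2^rj,\\0&\text{otherwise.}\end{cases}
\]
In all other cases, put
\[
\Gamma_n(r,j)=\begin{cases}\bZ&\text{if }n=p^rj,\\\bZ/p^s&\text{if }n\equiv j\ (\mathrm{mod}\ 2),\ j<n<p^rj,\text{ and }p^{s-1}j<n\leq p^sj,\\0&\text{otherwise.}\end{cases}
\]
The next lemma is a standard calculation of the homology of a generalized lens space; compare \cite{Kaw73,HHR16}.

\begin{lemma}\label{lem:lens}
Let $C$ be cyclic of order $p^r$, with regular real representation $\rho$. Then $\widetilde H_n(S^{j\rho}/C;\bZ)\cong\Gamma_n(r,j)$.
\end{lemma}

\begin{proof}
We may assume $r,j\geq1$. Write $j\rho=\bR^j\oplus V_1\oplus\dots\oplus V_N$, where the $V_i$ are nontrivial rotation planes, except that $V_1$ is a sign line if $p=2$ and $j$ is odd. All other sign lines are paired into planes. Order the $V_i$ so that their kernels $J_i$ decrease, and put $U_i=\bR^j\oplus V_1\oplus\dots\oplus V_i$.

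Divide $V_i\setminus\{0\}$ into $[C:J_i]$ rays and, if $V_i$ is a plane, as many sectors. Their products with $U_{i-1}$, together with the cell $\bR^j$, give a $C$-CW structure on $S^{j\rho}$. It has one orbit $c_n$ of cells in each dimension $j\leq n\leq p^rj$. The fixed space of the subgroup of index $p^s$ has dimension $p^sj$, so the orbit $c_n$ has $p^s$ elements when $p^{s-1}j<n\leq p^sj$. The boundary of a ray cell is, up to sign, the fundamental cycle of $S^{U_{i-1}}$. The boundary of a sector cell is the difference of two ray cells, oriented by a common orientation of $U_{i-1}$. These rays differ by a generator of $C$.

In the orbit complex, $dc_{j+1}=\pm c_j$. If there is no sign line, then $C$ preserves the orientation of every $U_i$. Sector cells then have boundary zero, and a ray cell $c_{n+1}$ with $n>j$ has boundary $\pm p^sc_n$, where $p^s$ is the size of the orbit $c_n$. If $V_1$ is a sign line, then a generator of $C$ reverses the orientation of $U_i$ for all $i\geq1$. The ray cells after $c_{j+1}$ then have boundary zero, and a sector cell $c_{n+1}$ has boundary $\pm2c_n$. The homology is as stated in both cases.
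\end{proof}

For $J\leq K\leq G$, put
\[
\mu_K(J,j)=\begin{cases}\dbinom{[G:K]}{j}&\text{if }J=K,\\[1.2em]\dfrac1{[K:J]}\left(\dbinom{[G:J]}{j}-\dbinom{[G:J]/p}{j/p}\right)&\text{if }J<K,\end{cases}
\]
where the last binomial coefficient is zero unless $p$ divides $j$.

\begin{theorem}\label{thm:cyclic}
For every $K\leq G$,
\[
\uTor_n^{\uR}(\uA,\uA)(G/K)\cong\bigoplus_{L\leq J\leq K}\ \bigoplus_{j\geq0}\Gamma_n(\log_p[J:L],j)^{\oplus\mu_K(J,j)}.
\]
\end{theorem}

\begin{proof}
We apply \eqref{eq:levels}. An $L$-stable subset $T\subseteq G$ whose stabilizer in $K$ is $J$ is a union of $j$ cosets of $J$, for some $j$. Then $\bR(T/L)$ is a sum of $j$ copies of the regular representation of $J/L$, and Lemma \ref{lem:lens} applies. Such subsets correspond to the $j$-element subsets of $G/J$ with trivial stabilizer in $K/J$. If $J<K$, this means that the subgroup of order $p$ in $K/J$ does not preserve them. So they form $\mu_K(J,j)$ orbits under $K$.
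\end{proof}

\begin{example}\label{ex:Cp}
Let $G=C_p$ with $p$ odd. The nonempty proper subsets of $G$ form free orbits. The cells in the proof of Lemma \ref{lem:lens} give the chain complex $\uA\leftarrow\uA[G/e]\leftarrow\dots\leftarrow\uA[G/e]$ for $S^\rho$, in degrees $1$ through $p$. Its top differential is $1-\gamma$ for a generator $\gamma$, and the kernel of this map is the constant Mackey functor $\underline{\bZ}$. Theorem \ref{thm:tor} therefore gives
\[
\uTor_n^{\uR}(\uA,\uA)\cong\begin{cases}
\uA&n=0,\\
\uA[G/e]\oplus\uLa&n=1,\\
\uA[G/e]^{\oplus\binom pn/p}&n\text{ even},\ 2\leq n\leq p-1,\\
\uA[G/e]^{\oplus\binom pn/p}\oplus\uLa/p&n\text{ odd},\ 3\leq n\leq p-2,\\
\underline{\bZ}&n=p,
\end{cases}
\]
and zero for $n>p$.
\end{example}

\begin{example}\label{ex:C9}
For $G=C_9$, the groups $\uTor_n^{\uR}(\uA,\uA)(G/G)$ for $n=0,\dots,9$ are
\[
\bZ^3,\quad\bZ^3,\quad\bZ^5,\quad\bZ^{11}\oplus\bZ/3,\quad\bZ^{14}\oplus\bZ/3,\quad\bZ^{14}\oplus\bZ/9,\quad\bZ^{10},\quad\bZ^4\oplus\bZ/9,\quad\bZ,\quad\bZ.
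\]
\end{example}

\begin{remark}\label{rem:discrepancy}
This remark refers to the arXiv versions of \cite{MQS24a,MQS24b}. Example \ref{ex:Cp} agrees with \cite[Theorem 5.3]{MQS24a} for $p=3$, but the summands $\uLa/p$ for $p\geq5$ do not appear there. Likewise, the formula for $C_9$ in \cite[Section 6]{MQS24a} contains no elements of order $9$.

For $C_p$, the source of the difference is the lift of the exterior Koszul complex, which is asserted there to be exact in degrees $1$ through $p-1$. Consider its fixed level in multidegree $(1,\dots,1)$. In degrees $1$ through $p-1$, this is the complex of $C_p$-coinvariants of the simplicial chains on $\partial\Delta^{p-1}$, shifted up by one. The group acts freely on this sphere. For $p\geq5$, the quotient has $H_1\cong\bZ/p$, so the lifted complex has homology in degree $2$. The same exactness assertion is used in \cite{MQS24b} for the free $C_p$-Green functor on an underlying generator. That Green functor is of type II, and for $p\geq5$ the formula given there differs from Proposition \ref{prop:typeII}.
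\end{remark}

\end{document}
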